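# RIGIDITY OF COLE-HOPF EXTENSIONS OF BURGERS EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cole-Hopf solutions of the vector Burgers equation with pressure gradients, gravity, and mass conservation are classified for three-dimensional, time-dependent flow of a gas that is uniform and at rest far from a gravitating body. The transformation, the barotropic equation of state, and the shape of the body are arbitrary. Every such flow is proved to be steady, with a velocity potential that is a function of the gravitational potential. Far from the body, the only moving solutions are spherical flows and one explicit family, which exists around any body when the adiabatic index is 2.

## 1. Introduction

The Cole-Hopf transformation [1,2] reduces Burgers equation to the diffusion equation, and it does the same for irrotational solutions of the vector equation [3]. Nerney, Schmahl, and Musielak [4] (hereafter, NSM) asked whether this survives the addition of pressure, gravity, and the continuity equation. They let the velocity potential be a more general function of a solution of the diffusion equation and derived an auxiliary condition on the density. They then showed that there are no physical solutions under five restrictions: the flow is steady, it is two-dimensional, gravity is set to zero, the coefficient in the auxiliary condition is constant, and the mass flux is a fixed multiple of an incompressible velocity. They expected, without proof, that three dimensions or time dependence would not help. Later applications of the transformation to circumstellar flow [5] and to the compressible Navier-Stokes equations [6] lead to equations that remain nonlinear. We know of no work that settles the question left by NSM.

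In this paper, we remove all five restrictions for a gas that is uniform and at rest at infinity, with no boundary condition at the gravitating body. The idea is to compare the multipoles that the diffusion equation requires with those that mass conservation can supply. The two are incompatible at every order, and a unique continuation argument then forces the flow to be steady. The same comparison shows that the solution of the diffusion equation must be the gravitational potential itself, up to scale and an additive constant. For the transformations studied by NSM, this confirms their expectation for the isothermal gas and for every adiabatic index except 2. For that index the expectation fails, and the original Cole-Hopf transformation gives an exact three-dimensional outflow from a body of any shape. We also extend the local result of NSM to every dimension and every gravitational field.

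We first set out the equations and state the classification. We then eliminate time dependence, find the steady solutions, and finish with domains that need not reach infinity.

## 2. Basic Equations

The momentum and continuity equations are

$$\frac{\partial \vec u}{\partial t}+\vec u\cdot\nabla\vec u=-\frac{\nabla P}{\rho}-\nabla V+\nu\nabla^2\vec u, \tag{1}$$

$$\frac{\partial\rho}{\partial t}+\nabla\cdot(\rho\vec u)=0. \tag{2}$$

Here $\nu>0$ is constant, $V(\vec x)$ is the gravitational potential, and $P(\rho)$ is any smooth function with $a^2=dP/d\rho>0$. The enthalpy is $h(\rho)=\int dP/\rho$. By a Cole-Hopf flow we mean a smooth solution with $\rho>0$, on a connected open set $D$ and an open time interval $I$, for which

$$\vec u=\nabla F(\Theta), \tag{3a}$$

$$\frac{\partial\Theta}{\partial t}=\nu\nabla^2\Theta, \tag{3b}$$

where $F$ is any smooth function. The original transformation is $F=-2\nu\ln\Theta$. Writing $q=(\nabla\Theta)^2$, we have $(\partial_t-\nu\nabla^2)F(\Theta)=-\nu F''q$, so that eq. (1) is equivalent to

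$$h(\rho)+V-E(t)=K(\Theta)\,q, \tag{4a}$$

$$K=\nu F''-\tfrac12F'^2. \tag{4b}$$

This is the auxiliary condition of NSM, whose constant $\pm C^2$ is our function $K$.

Until Section 5, we take $D$ to be three-dimensional and to contain the exterior of a sphere. The potential is harmonic in $D$, with $V=-GM/r+O(r^{-2})$ and $M>0$; its higher multipoles are arbitrary. We assume that there are constants $\Theta_\infty$ and $\rho_\infty>0$, with $F$ smooth near $\Theta_\infty$, such that

$$\Theta\to\Theta_\infty,\quad \rho\to\rho_\infty\quad\text{as } r\to\infty,\qquad F'(\Theta_\infty)\ne0. \tag{5}$$

The limits are uniform on compact subintervals of $I$, but no rate is assumed. The last condition says that the transformation is invertible at the ambient state. We will prove the following.

*Every Cole-Hopf flow satisfying eq. (5) is steady, and $\Theta-\Theta_\infty=\lambda V$ throughout $D$ for some constant $\lambda$. If $\lambda=0$, the gas is at rest. If $\lambda\neq0$, then outside a sufficiently large sphere at least one of the following holds:*

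*(i) $V$ is the potential of a point mass, and the flow is spherically symmetric about it;*

*(ii) $P=b\rho^2+{\rm const}$ over the densities that occur, and*

$$\rho=\rho_\infty-\frac{V}{2b},\qquad \vec u=-2\nu\nabla\ln\rho. \tag{6}$$

*Both cases occur. If $K$ is constant and $P=b\rho^\gamma$ with $\gamma\ge1$, then $\lambda\ne0$ requires $\gamma=2$ and $K=0$, and the flow is eq. (6).*

We set $\Theta_\infty=0$. All estimates are for large $r$ and are uniform on compact subintervals of $I$, and $A$ denotes a constant that may change from line to line.

Two standard facts about eq. (3b) will be used repeatedly. Its solutions are analytic in $\vec x$. Also, each derivative of a solution is bounded by a constant times the supremum of the solution over a fixed small neighborhood in space and time. Thus, if a solution is $o(1)$ or $O(r^{-n})$, so are all its derivatives. We call this the interior estimate.

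It follows that $q\to0$, so that $E=h(\rho_\infty)$ is constant. Solving eq. (4a) for the density gives $\ln\rho=L(E-V+Kq)$, where $L$ is smooth and $L'=1/a^2$. After division by $\rho F'$, eq. (2) becomes, for large $r$,

$$-\nabla^2\Theta=S[\Theta]+T[\Theta], \tag{7a}$$

$$S[\Theta]=\nabla\Theta\cdot\nabla\left\{\ln|F'(\Theta)|+L\big(E-V+K(\Theta)q\big)\right\}, \tag{7b}$$

$$T[\Theta]=\frac{L'}{F'}\left(K'q\,\partial_t\Theta+2K\,\nabla\Theta\cdot\nabla\partial_t\Theta\right). \tag{7c}$$

We also need the gradient estimate for Poisson's equation [7],

$$|\nabla v(\vec x)|\le A\left(d^{-1}\sup|v|+d\,\sup|\nabla^2v|\right), \tag{8}$$

where the suprema are over the ball of radius $d$ about $\vec x$.

The comparison of multipoles is made by the following count. Let $\hat n=\vec x/r$, and consider a function that is smooth in $(1/r,\hat n)$ up to $1/r=0$. We say that it has *weight* $m$ if its Taylor series in $1/r$ has the form

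$$\sum_{i\ge m}r^{-i}Z_i(\hat n),\qquad Z_i\ \text{a polynomial of degree at most } i-m. \tag{9}$$

Weight $m+1$ implies weight $m$, and weights add under multiplication. By Taylor's theorem, a smooth function of quantities of weight 1 has weight 0. It has weight 1 if it vanishes when they do, and weight 2 if it vanishes to second order. The Laplacian raises the weight by 2, because its angular part does not raise the degree of a polynomial. The identity

$$2\nabla v_1\cdot\nabla v_2=\nabla^2(v_1v_2)-v_1\nabla^2v_2-v_2\nabla^2v_1 \tag{10}$$

then shows that $\nabla v_1\cdot\nabla v_2$ has weight $m_1+m_2+2$.

A harmonic function that vanishes at infinity is a sum of multipoles $r^{-\ell-1}Y_\ell(\hat n)$, with $Y_\ell$ a spherical harmonic of degree $\ell$, and so has weight 1. Since $Y_\ell$ is orthogonal to every polynomial of lower degree, *a harmonic function of weight 2 is zero.* Finally, if $H$ is harmonic and vanishes at infinity, then $(\nabla H)^2$ has weight 4. The expression in braces in eq. (7b), less its limit, has weight 1, and therefore *$S[H]$ has weight 4.*

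## 3. Time-Dependent Solutions

We show that $w=\partial_t\Theta$ vanishes. We obtain a first rate of decay for $w$, improve it to every power of $1/r$, and then improve it beyond every Gaussian.

Each term on the right of eq. (7a) contains a factor $\nabla\Theta$, and all derivatives of $\Theta$ are bounded for large $r$. Hence

$$\nabla^2\Theta+\vec B\cdot\nabla\Theta=0,\qquad |\vec B|\le A\left(r^{-2}+|\nabla\Theta|+|\nabla\nabla^2\Theta|\right). \tag{11}$$

Taking suprema over $r\ge s$ and over a compact subinterval of $I$, define

$$\epsilon(s)=\sup|\Theta|,\qquad \mu(s)=s^{-2}+\sup|\nabla\Theta|,\qquad f(s)=\sup|\nabla^2\Theta|. \tag{12}$$

We may suppose that $\epsilon(s)>0$, since otherwise there is nothing to prove. On any line through a point with $r\ge s$, one of the two half-lines from that point stays in $r\ge s$. Landau's inequality on a half-line, $\sup|g'|^2\le4\sup|g|\sup|g''|$, applied to $g=\nabla^2\Theta$, gives $|\nabla\nabla^2\Theta|\le A\sqrt{f(s)}$ there. Eq. (11) now yields $f\le A\mu(\mu+\sqrt f)$, so that

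$$f(s)\le A\mu(s)^2,\qquad |\vec B|\le A\mu(s)\quad\text{for } r\ge s. \tag{13}$$

Using eq. (8) at points with $r\ge2s$, with $d=\min(s,\sqrt\epsilon/\mu)$, we find $|\nabla\Theta|\le A(\sqrt\epsilon\,\mu+\epsilon/s)$. Because $\epsilon\to0$, we have for large $s$

$$\mu(2s)\le\tfrac18\mu(s)+A\,\frac{\epsilon(s)}{s}+\frac1{s^2}. \tag{14}$$

Multiplying by $2s$ and iterating shows that $s\mu(s)\to0$, and hence that $\vec B=o(1/r)$. Since $\nabla^2r^{-3/4}=-\tfrac3{16}r^{-11/4}$, the function $r^{-3/4}$ is a strict supersolution of eq. (11) for large $r$. The maximum principle gives $\epsilon=O(s^{-3/4})$. Then eq. (14) gives $\mu=O(s^{-7/4})$, because $2^{7/4}<8$, and eq. (13) gives $w=O(r^{-7/2})$.

This is the case $j=3$ of

$$w=O(r^{-j-1/2}), \tag{15}$$

which we now prove for every integer $j\ge3$ by induction.

Assume eq. (15). After $\Theta$ is cut off near the body, it is the Newtonian potential of a source that is $O(r^{-j-1/2})$. The moments of this source converge up to order $j-3$. Expanding the kernel at source points inside radius $r/2$, and estimating the remaining integral directly, gives

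$$\Theta=H+\delta,\qquad H=\sum_{\ell=0}^{j-3}r^{-\ell-1}Y_\ell(\hat n),\qquad \delta=O(r^{-j+3/2}). \tag{16a}$$

By eq. (15), the values of $\Theta$ at two times differ by $O(r^{-j-1/2})$, so $H$ is independent of time. Therefore $\delta$ solves eq. (3b). Eq. (8) with $d=r/2$, followed by the interior estimate, gives

$$\nabla\delta=O(r^{-j+1/2}),\qquad \partial_m\partial_n\delta=O(r^{-j+1/2}). \tag{16b}$$

In particular, $\nabla\Theta$ and all its derivatives are $O(r^{-2})$.

Now regard $S$ and $T$ as functions of $\vec x$ and of the arguments $\Theta$, $\nabla\Theta$, $\partial_m\partial_n\Theta$, $\partial_t\Theta$, and $\nabla\partial_t\Theta$. Every term contains at least two factors from among $\nabla V$, $\nabla\Theta$, and the derivatives of $\nabla\Theta$. The arguments $\partial_m\partial_n\Theta$ and $\partial_t\Theta$ always occur multiplied by two factors $\nabla\Theta$. The partial derivatives with respect to $\nabla\Theta$ and $\nabla\partial_t\Theta$ are therefore $O(r^{-2})$, and those with respect to the other arguments are $O(r^{-4})$. Differentiating eq. (7a) in time, and using $\partial_tw=\nu\nabla^2w$, we obtain

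$$\nabla^2w=\vec\beta\cdot\nabla\nabla^2w+\alpha_{mn}\partial_m\partial_nw+\vec\sigma\cdot\nabla w+\eta w, \tag{17a}$$

where $\vec\beta=-2\nu KL'\nabla\Theta/F'$ and

$$\vec\beta,\ \nabla\cdot\vec\beta,\ \vec\sigma=O(r^{-2}),\qquad \alpha_{mn},\ \eta=O(r^{-4}). \tag{17b}$$

The same bounds, with eqs. (15) and (16a,b), show that $S[\Theta]-S[H]$ and $T[\Theta]$ are both $O(r^{-j-3/2})$. Thus $w=-\nu S[H]+O(r^{-j-3/2})$. But $S[H]$ has weight 4, and eq. (15) requires its coefficients of $r^{-i}$ to vanish for $i\le j$. Hence

$$w=r^{-j-1}Z(\hat n)+O(r^{-j-3/2}),\qquad \deg Z\le j-3. \tag{18}$$

This is the most that mass conservation can supply. We next find what diffusion requires. By the interior estimate, all derivatives of $w$ are $O(r^{-j-1})$, so eq. (17a) gives $\nabla^2w=O(r^{-j-3})$. Eq. (8) then gives $\nabla w=O(r^{-j-2})$, and the same bound holds for all derivatives of $\nabla w$. A second use of eq. (17a) gives $\nabla^2w=O(r^{-j-4})$.

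As $\Lambda\to\infty$, the functions $\Lambda^{j+1}w(\Lambda\vec x,t)$ therefore converge to $r^{-j-1}Z$, while their Laplacians converge to zero, locally uniformly away from the origin. The limit is harmonic, so $Z$ is a spherical harmonic of degree $j$. This is compatible with eq. (18) only if $Z=0$. Eq. (15) now holds with $j+1$ in place of $j$, and the induction is complete.

We have shown that $w$ and its derivatives decay faster than every power of $1/r$. That is not enough, since nonzero solutions of eq. (3b) can decay like Gaussians. To go further we use a classical inequality of Carleman type [8]. Let $\|v\|^2=\int v^2r^{-3}d^3x$, and let $\tau\ge3/2$ be half an odd integer. If $v$ vanishes near the origin and decays, with its derivatives, faster than every power, then

$$\|r^\tau v\|+\|r^{\tau+1}\nabla v\|+\tau^{-1}\|r^{\tau+2}\partial_m\partial_nv\|\le A\,\|r^{\tau+2}\nabla^2v\|, \tag{19}$$

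with $A$ independent of $\tau$.

To verify this, expand $r^\tau v$ in spherical harmonics and in a Fourier integral in $\ln r$, with frequency $\xi$. The operator $r^{\tau+2}\nabla^2r^{-\tau}$ multiplies each mode by

$$(i\xi-\tau-\ell)(i\xi-\tau+\ell+1). \tag{20}$$

Put $J=\tau+\ell+|\xi|$. The modulus of the first factor is at least $J/\sqrt2$. The modulus $y$ of the second is at least $1/2$, at least $|\xi|$, and at least $\ell-\tau$, so $J\le2\tau+2y\le(4\tau+2)y$. The product is thus bounded below by constant multiples of both $J$ and $J^2/\tau$. The three terms on the left of eq. (19) are bounded by the norms of $r^\tau v$ with multipliers $1$, $AJ$, and $AJ^2/\tau$, and eq. (19) follows from Plancherel's theorem.

Fix a time $t_0$ in $I$ and a large radius $s$. Let $v=\chi w$, where the cutoff $\chi$ is 0 for $r\le s$, is 1 for $r\ge2s$, and has derivatives bounded independently of $s$. Then $v$ satisfies eq. (17a) with an additional source, which is bounded by $A$ and supported in $s\le r\le2s$. Multiply this equation by $r^{2\tau+1}\nabla^2v$, integrate, and write $N=\|r^{\tau+2}\nabla^2v\|$. After an integration by parts, the third-order term contributes

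$$-\frac12\int(\nabla^2v)^2\,\nabla\cdot\left(r^{2\tau+1}\vec\beta\right)d^3x\le A\left(\tau s^{-3}+s^{-2}\right)N^2. \tag{21a}$$

By eqs. (17b) and (19), the next three terms contribute at most $A(\tau s^{-4}+s^{-1})N^2$. The source contributes at most $A(2s)^{\tau+2}N$. Altogether,

$$N\le A\left(\tau s^{-3}+s^{-1}\right)N+A(2s)^{\tau+2}. \tag{21b}$$

Choose $\tau$ within 1 of $\kappa s^3$, where $\kappa>0$ is fixed and small. For large $s$, the first term on the right can be absorbed on the left, and eq. (19) gives

$$\int_{r\ge4s}w^2r^{-3}\,d^3x\le A\,s^4\,2^{-2\tau}. \tag{22}$$

Since $\nabla w$ is bounded, $|w(\vec x)|^5$ is at most a constant times the integral of $w^2$ over the unit ball about $\vec x$. Hence $|w(\vec x,t_0)|\le A\exp(-\kappa'r^3)$ for some $\kappa'>0$.

We now use a theorem of Escauriaza, Kenig, Ponce, and Vega [9, Theorem 2]. It implies that a bounded solution of eq. (3b) in a half-space, for $t_1\le t\le t_0$, vanishes identically if at time $t_0$ it is $O(e^{-nr^2})$ for every $n$. So $w=0$ in a distant half-space, and by analyticity $w=0$ throughout $D$. The time $t_0$ was arbitrary. Therefore $\Theta$ is independent of time, and by eqs. (3a) and (4a) so are $\vec u$ and $\rho$. The condition $M>0$ has not been used, and this conclusion holds equally without gravity.

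## 4. Steady Solutions

The function $\Theta$ is now harmonic, and eq. (2) reduces to

$$\nabla\Theta\cdot\nabla k=0,\qquad k=\rho F'(\Theta). \tag{23}$$

If $\Theta=0$, the gas is in hydrostatic equilibrium. Otherwise, let $r^{-\ell-1}Y_\ell$ be the leading multipole of $\Theta$, and suppose that $\ell\ge1$. Then $\ln|k|={\rm const}+GM/(a_\infty^2r)+O(r^{-2})$, where $a_\infty$ is the ambient sound speed. This expansion may be differentiated, and

$$\nabla\Theta\cdot\nabla\ln|k|=(\ell+1)\frac{GM}{a_\infty^2}\,r^{-\ell-4}Y_\ell+O(r^{-\ell-5}), \tag{24}$$

which contradicts eq. (23). So $\Theta$ has a nonzero monopole, and every distant streamline reaches infinity in one direction. It follows that $k$ equals the constant $\rho_\infty F'(0)$ for large $r$. The constancy of $k$, which NSM took as part of the model, is here a consequence of eq. (5).

With $g(\Theta)=E-h(k/F'(\Theta))$, so that $g(0)=0$, eq. (4a) can be written

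$$V-g'(0)\Theta=\left[g(\Theta)-g'(0)\Theta\right]+K(\Theta)\,q. \tag{25}$$

The bracket has weight 2 and the last term has weight 4. The left side is thus a harmonic function of weight 2, and so it vanishes. Because $V\ne0$, we have $g'(0)\ne0$, and by analyticity

$$\Theta=\lambda V\quad\text{throughout } D. \tag{26}$$

The factor $\lambda$ can be absorbed in $F$, which only multiplies $K$ by $\lambda^2$. Taking $\Theta=V$, we are left with

$$h\!\left(\frac{k}{F'(V)}\right)+V-E=K(V)\,(\nabla V)^2 \tag{27}$$

outside a large sphere.

Suppose first that $K(V)\ne0$ at some point outside this sphere. Near that point $(\nabla V)^2$ is a function of $V$, so $\nabla V\times\nabla(\nabla V)^2$ vanishes there, and by analyticity it vanishes in all of $D$. Place the origin at the center of mass, which removes the dipole, and put $U=-V/GM$. If $U$ is not $1/r$, then $U=r^{-1}+r^{-\ell-1}Y_\ell+\cdots$ with $\ell\ge2$ and $Y_\ell\ne0$, and

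$$(\nabla U)^2-U^4=2(\ell-1)\,r^{-\ell-4}Y_\ell+O(r^{-\ell-5}). \tag{28}$$

The gradient of this expression has a nonzero tangential part at leading order, while $\nabla U$ is radial at leading order. Their cross product is then nonzero, which is a contradiction. Hence $V=-GM/r$, and we have case (i).

Suppose instead that $K(V)=0$ everywhere outside the sphere. Eq. (4b) gives $(1/F')'=-1/2\nu$, so $\rho=k/F'$ is a nonconstant linear function of $V$, and $\vec u=-2\nu\nabla\ln\rho$. Eq. (27) now says that $h$ is linear in $\rho$. Writing $h=2b\rho+{\rm const}$, we find $P=b\rho^2+{\rm const}$ and eq. (6). This is case (ii).

Conversely, eq. (6) is an exact solution for every harmonic $V$, wherever $\rho>0$. Take $\Theta=\rho$ and $F=-2\nu\ln\Theta$. Then eq. (3b) holds because $\rho$ is harmonic, eq. (4a) holds because $K=0$ and $h+V$ is constant, and the mass flux $-2\nu\nabla\rho$ has zero divergence. Pressure balances gravity, inertia balances viscosity, and mass leaves the body at the rate $4\pi\nu GM/b$. Velocities proportional to $\nabla\ln\rho$, with $\rho$ solving a diffusion equation, were used by Haspot [10] for a pressureless system with a different viscous stress. Here the pressure and gravity are retained.

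Case (i) also occurs. With $(\nabla V)^2=V^4/(GM)^2$, eq. (27) is an ordinary differential equation for $y=F'(V)$, whose solutions are invariant curves of the planar system

$$\dot V=\frac{\nu V^4}{(GM)^2},\qquad \dot y=h(k/y)+V-E+\frac{V^4y^2}{2(GM)^2}. \tag{29}$$

For any $k\ne0$, the point $(0,k/\rho_\infty)$ is an isolated equilibrium with eigenvalues $0$ and $-a_\infty^2\rho_\infty/k$. An analytic planar field has a $C^\infty$ invariant curve tangent to the null direction at such a point [11, Theorem 2.19]. The null direction here is transverse to the $y$ axis, so this curve is a graph over $V$. Thus, for every analytic equation of state and every nonzero mass flux $4\pi GMk$, there is a smooth $F$ that gives a spherical flow for large $r$. These are viscous counterparts of spherical accretion [12] and of the reversed flow. The transformation does not simplify them, since finding $F$ is the same as solving the nonlinear radial problem.

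It remains to treat the transformations of NSM, for which $K$ is constant. Let $P=b\rho^\gamma$, where $\gamma=1$ is the isothermal gas. Case (ii) already has $\gamma=2$ and $K=0$. In case (i), eq. (4b) gives $\nu\,d\rho/dV=-(k/2+K\rho^2/k)$, and differentiating eq. (27) yields

$$\psi(\rho)\equiv\frac{\gamma bk}{2}\rho^{\gamma-2}+\frac{\gamma bK}{k}\rho^{\gamma}=\nu\left(1-\frac{4KV^3}{(GM)^2}\right). \tag{30}$$

Eq. (27) also gives $d\rho/dV=-\rho_\infty/a_\infty^2\ne0$ at $V=0$, so the first two derivatives of $\psi$ vanish at $\rho_\infty$. Let $\psi_1$ and $\psi_2$ be the values there of the two terms in $\psi$. Applying $\rho\,d/d\rho$ once and twice, we find

$$(\gamma-2)\psi_1+\gamma\psi_2=0,\qquad(\gamma-2)^2\psi_1+\gamma^2\psi_2=0. \tag{31}$$

These imply $2\gamma\psi_2=0$, so that $K=0$. Since $\psi_1\ne0$, they then imply $\gamma=2$, and the flow is eq. (6). This completes the proof of the classification stated in Section 2. In particular, for constant $K$, an isothermal gas or a gas with $\gamma=5/3$ that satisfies eq. (5) must be at rest.

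## 5. Other Domains

The result of NSM is local, and it too can be strengthened. Their steady solutions have constant $k\ne0$, $K=-C^2<0$, and

$$F'=-\sqrt2\,C\tanh\left(\frac{C\Theta}{\sqrt2\,\nu}+C_1\right),\qquad \rho=\frac{k}{F'}. \tag{32}$$

We show that no moving solution of this form exists on any open set, in any dimension, provided that $\nabla^2V\ge0$ and $a^2$ is nondecreasing in $\rho$. These conditions allow any external masses, self-gravity, and every $\gamma\ge1$.

Since $\ln|\coth|$ is strictly convex on each side of the origin, $\ln\rho$ is a strictly convex function of $\Theta$. The enthalpy $\tilde h(\Theta)=h(\rho(\Theta))$ therefore satisfies

$$\tilde h''=a^2(\ln\rho)''+\rho\frac{da^2}{d\rho}\left[(\ln\rho)'\right]^2>0. \tag{33}$$

Take the Laplacian of eq. (4a), using $\nabla^2\Theta=0$ and the classical identity $\nabla^2q=2\sum(\partial_m\partial_n\Theta)^2$. This gives

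$$2C^2\sum_{m,n}(\partial_m\partial_n\Theta)^2+\tilde h''q+\nabla^2V=0. \tag{34}$$

Each term is nonnegative, so $q=0$ and the gas is at rest. The result of NSM is the case of two dimensions and $V=0$.

Time-dependent flow in a closed container is also impossible. Let $D$ be a smooth bounded domain with impermeable walls, let the flow be smooth up to the walls, and let $F'\ne0$. The static potential $V$ and the equation of state are arbitrary. At a point where $\nabla\Theta=0$, eq. (4a) gives $a^2\partial_t\ln\rho=dE/dt$, and eq. (2) gives $\partial_t\ln\rho=-F'\nabla^2\Theta$. At such a point, then,

$$a^2F'\,\partial_t\Theta=-\nu\,\frac{dE}{dt}. \tag{35}$$

The normal derivative of $\Theta$ is zero at the walls, so eq. (35) applies at every spatial maximum and minimum, including those on the walls. By the maximum principle, $\partial_t\Theta\le0$ at a maximum and $\partial_t\Theta\ge0$ at a minimum. Since $F'$ has one sign, $dE/dt=0$, and so $\partial_t\Theta=0$ at every maximum. The maximum value is a Lipschitz function of time whose derivative, where it exists, equals $\partial_t\Theta$ at a maximum point. It is therefore constant. The strong maximum principle and Hopf's boundary lemma now force $\Theta$ to be constant, and the gas is at rest.

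Two known flows show that some hypotheses of the kind we have made are necessary. In cylindrical coordinates $(R,\varphi,z)$, take

$$F=\Theta=\Gamma\varphi,\qquad h(\rho)=E+\frac{GM}{r}-\frac{\Gamma^2}{2R^2}. \tag{36}$$

This is the torus of constant specific angular momentum [13]. It solves eqs. (1)–(4) with $K=-1/2$, but $\Theta$ is only locally single-valued, and $k$ varies from one streamline to another. Next, with $V=0$, $\gamma=5/3$, and a constant $h_0>0$, take

$$\Theta=t^{-3/2}e^{-r^2/4\nu t},\qquad F=-\nu\ln\Theta,\qquad \vec u=\frac{\vec x}{2t},\qquad h=\frac{h_0}{t}+\frac{r^2}{8t^2}, \tag{37}$$

where $h=\tfrac52b\rho^{2/3}$. This homologous expansion, of the type studied by Sedov [14], is a time-dependent Cole-Hopf flow. Its density is unbounded and $F$ is singular at $\Theta_\infty$, so it violates eq. (5).

## 6. Conclusions

We have classified the Cole-Hopf flows of a barotropic gas that is uniform and at rest far from a gravitating body, allowing three dimensions, time dependence, and any smooth transformation that is invertible at the ambient state. Of all the solutions of the diffusion equation with a constant limit at infinity, only $\Theta_\infty+\lambda V$ can conserve mass. Far from the body, a moving solution is either spherical or the explicit $\gamma=2$ outflow of eq. (6). Within this class of flows, the expectation of NSM is correct for time dependence, and it is correct in three dimensions for their transformations and gases, with the single exception $\gamma=2$, $K=0$. Their local result holds in every dimension with gravity included, and no Cole-Hopf flow with $F'\neq0$ can move in a closed container.

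The classification does not cover winds whose density tends to zero, bodies that move through the gas, or transformations that are singular or not invertible at the ambient state. A purely local classification remains open, and it would have to include eqs. (36) and (37).
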